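\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Ad{\mathop{\mathrm{Ad}}\nolimits}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Ker{\mathop{\mathrm{Ker}}\nolimits}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Gr{\mathrm{Gr}}
\def\Sym{\mathrm{Sym}}
\def\frakg{\mathfrak{g}}
\def\frakq{\mathfrak{q}}
\def\scrH{\mathscr{H}}
\def\bs{\backslash}
\def\gp{\mathrm{gp}}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{od}}
\def\tor{\mathrm{tor}}
\def\toric{\mathrm{toric}}
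\def\ee{\mathbf{e}}

\begin{document}
\title[Limits of Weil Jacobians]{Limits of Weil Jacobians\\ and degenerating Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G20, 14D07.}
\keywords{degenerating Hodge structure; partial compactification of period domain; Weil intermediate Jacobian}
\begin{abstract}
The Weil intermediate Jacobian defines a map from a period domain of odd weight to a Siegel space.
For an arbitrary fan, we determine the points of the Kato-Usui partial compactification at which this map has a limit in the Satake compactification, and those at which it has a limit in a given toroidal compactification.
In particular Hayama's maps for even-type and odd-type fans are continuous for all Hodge numbers, as he expected.
We also find all Hodge numbers for which the map to the Satake compactification extends for every fan.
\end{abstract}
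\maketitle

\section{Introduction}
A polarized Hodge structure of odd weight defines an abelian variety, its Weil intermediate Jacobian.
In a family this abelian variety varies real-analytically but usually not holomorphically, so the extension theorems for holomorphic maps say nothing about its degenerations.
Our aim is to decide when it has a limit at the boundary of the partial compactifications of Kato and Usui \cite{KU}, and to compute the limit.

\subsection{Period domains and Siegel spaces}
Let $H_{\ZZ}$ be a lattice with a non-degenerate alternating form $\langle\;,\;\rangle$, and let $G_{\ZZ}$ be its automorphism group.
Let $D$ be the period domain of polarized Hodge structures of weight $-1$ on $H_{\ZZ}$ with Hodge numbers $h^p=h^{p,-p-1}$, and let $\scrH$ be the Siegel space of $H_{\RR}$.
The Weil Jacobian corresponds to the map
\begin{equation}\label{tilde}
p^{\ev}:D\to\scrH;\quad F\mapsto \tilde F:=\sum_{p\text{ even}}F^p\cap\bar F^{-p-1}.
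\end{equation}
The sum over odd $p$ gives the complex conjugate map $p^{\od}:D\to\bar{\scrH}$, so it is enough to study $p^{\ev}$.

Let $\Sigma$ be a fan of rational nilpotent cones and let $\Gamma\subset G_{\ZZ}$ be a subgroup strongly compatible with $\Sigma$.
The partial compactification $\Gamma\bs D_{\Sigma}$ consists of the classes of nilpotent orbits $(\sigma,\exp(\sigma_{\CC})F)$ with $\sigma\in\Sigma$; its topology is recalled in \S\ref{nbd}.
We always assume that each cone of $\Sigma$ carries a nilpotent orbit, since other cones contribute no points.
A fan $\Sigma'$ satisfying these assumptions for $\scrH$ and $\Gamma$ will be called a {\it toroidal fan}.
The spaces $\Gamma\bs\scrH_{\Sigma'}$ include the toroidal compactifications of \cite{AMRT}.
They have a natural map $\zeta$ to $\Gamma\bs\scrH_S$, which is the Satake compactification when $\Gamma$ has finite index (see \cite{CCK}).

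\subsection{Even-type and odd-type fans}
Hayama \cite{H1} calls a cone $\sigma$ even-type (resp.\ odd-type) if $N^2=0$ for $N\in\sigma$ and its limiting mixed Hodge structures (LMHS) have $I^{p,-p}=0$ for all odd (resp.\ even) $p$.
Equivalently, the symmetric forms $\phi_N=\langle\bullet,N\bullet\rangle$, $N\in\sigma$, are positive (resp.\ negative) semidefinite; see \cite[\S 2.2]{H2} and \S\ref{edges} below.
For a fan of even-type cones he used cycle spaces to construct a map of sets $\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_S$ extending $p^{\ev}$, and he factored it through a map $\tilde p^{\ev}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_{\Sigma}$.
For odd-type fans he obtained similar extensions of $p^{\od}$.

He proved that these maps are continuous when the Hodge numbers are $(1,1,1,1)$.
In the sequel \cite{H2} he constructed even-type fans, and stated the expectation that the maps are always continuous and are morphisms of log structures \cite[\S 1.1]{H2}.
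We know of no later result on this question, or on the extension problem for arbitrary fans.

\subsection{Degenerating Hodge structures}
Let $W(N)$ be the monodromy weight filtration of $N$, centered at $-1$.
If $\sigma$ carries a nilpotent orbit, then $W(N)$ is a fixed filtration $W(\sigma)$ for $N$ in the relative interior $\sigma^{\circ}$.
The subspace $U=W(\sigma)_{-2}$ is isotropic, and $U^{\perp}/U=\Gr_{-1}$.
For $N\in\sigma^{\circ}$ we have the Lefschetz decomposition
$$\Gr_{-1}=\bigoplus_{k\geq0}N^kP_{2k-1}(N),\qquad P_{j-1}(N)=\Ker(N^{j+1}:\Gr_{j-1}\to\Gr_{-j-3}).$$
Let $\varepsilon_N$ be the involution acting on the $k$-th summand by $(-1)^k$.
We say that $\sigma$ is {\it Satake-type} if
\begin{itemize}
\item[(a)] $W(N)_{-2}\subset W(\sigma)_{-2}$ for every $N\in\sigma$;
\item[(b)] $\varepsilon_N$ does not depend on $N\in\sigma^{\circ}$.
\end{itemize}

\begin{thm}\label{main1}
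The map $p^{\ev}:\Gamma\bs D\to\Gamma\bs\scrH_S$ has a limit at a point $(\sigma,\exp(\sigma_{\CC})F)$ of $\Gamma\bs D_{\Sigma}$ if and only if $\sigma$ is Satake-type.
The limit lies in the boundary component of $W(\sigma)_{-2}$, and is the complex structure $\varepsilon_NC$, where $C$ is the Weil operator of $F$ on $\Gr_{-1}$.
Consequently $p^{\ev}$ extends to a continuous map $\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_S$ if and only if all cones of $\Sigma$ are Satake-type.
\end{thm}

Every cone of rank one is Satake-type, whatever its order of nilpotency.
So is every cone on which $N^2=0$, with no parity condition: in that case $\varepsilon_N=1$, and $W(N)_{-2}=NH_{\RR}\subset U$ on all of $\sigma$ by continuity.
The same criterion applies to variations of Hodge structure (Corollary \ref{vhs}).

For toroidal compactifications parity does matter, but only on the edges of the cones.
If each edge of $\sigma$ is even-type or odd-type, let $\sigma^+$ be the cone generated by the even-type edges and the negatives of the odd-type edges.

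\begin{thm}\label{main2}
Let $\Sigma'$ be a toroidal fan.
Then $p^{\ev}$ extends to a continuous map $\tilde p^{\ev}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_{\Sigma'}$ if and only if every rank one cone of $\Sigma$ is even-type or odd-type and, for every $\sigma\in\Sigma$, the cone $\sigma^+$ is contained in a cone of $\Sigma'$.
If $\sigma'$ is the smallest such cone, then
$$\tilde p^{\ev}(\sigma,\exp(\sigma_{\CC})F)=(\sigma',\exp(\sigma'_{\CC})\tilde F),$$
where $\tilde F$ is given by the same formula \eqref{tilde} as for pure Hodge structures.
\end{thm}

Theorem \ref{pointwise} gives the corresponding criterion at a single boundary point.
Since $\Gamma\bs D$ is dense, the two extensions form a commutative diagram:
$$
\xymatrix{
\Gamma\bs D_{\Sigma}\ar[dr]_{p^{\ev}}\ar[r]^{\tilde p^{\ev}} & \Gamma\bs\scrH_{\Sigma'}\ar[d]^{\zeta}\\
&\Gamma\bs\scrH_S
}
$$
Taking $\Sigma'=\Sigma$ or $\Sigma'=-\Sigma$, we recover Hayama's maps.

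\begin{cor}\label{hayama}
For all Hodge numbers and all even-type (resp.\ odd-type) fans, the maps $\tilde p^{\ev}$ and $p^{\ev}$ (resp.\ $\tilde p^{\od}$ and $p^{\od}$) of \cite{H1} are continuous.
\end{cor}

These maps are not holomorphic in general, so they cannot be morphisms of holomorphic log structures.
For neat $\Gamma$ we show that $\tilde p^{\ev}$ and $\tilde p^{\od}$ are strict morphisms of the associated log structures over the sheaves of continuous functions (Proposition \ref{log}).

The proofs use the norm estimates of Cattani, Kaplan and Schmid \cite{CKS} and Kashiwara \cite{K}.
In \S\ref{sec2} we adapt the treatment of period maps by Cattani and Kaplan \cite{CK2} to the strong topology; estimates of the same kind occur in \cite[\S 3.1, \S 7.1]{KU}.
For cones of rank one, the existence of the Satake limit is closely related to the comparison of nilpotent orbits with Borel-Serre orbits in \cite{KU} and \cite[\S 6.2]{KNU}.
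Path dependence of the period matrix of the Weil Jacobian has been observed in examples in physics, for instance in \cite[Appendix A.2]{HP}.

\subsection{Special Hodge numbers}
We can decide when the condition of Theorem \ref{main1} is automatic.

\begin{thm}\label{main3}
The map $p^{\ev}$ extends continuously to $\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_S$ for every pair $(\Sigma,\Gamma)$ if and only if $h^p\leq1$ whenever $h^{p-1}$ and $h^{p+1}$ are both non-zero.
\end{thm}

For the Hodge numbers of Calabi-Yau threefolds this means $h^{2,1}\leq1$.
In the $(1,1,1,1)$-case the extension includes the points of maximally unipotent monodromy, where the maps of \cite{H1} are not defined.
At these points there is no limit in any toroidal compactification (\S\ref{1111}).

\subsection{Further problems}
We do not construct new fans.
We also do not describe the images and fibers of the extended maps, for which some results are given in \cite{H2}.

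\section{Degenerations in the strong topology}\label{sec2}
Let $G=\Aut(H_{\RR},\langle\;,\;\rangle)$, let $\frakg$ be its Lie algebra, and let $\check D$ be the compact dual of $D$.
The Weil operator $C$ of a Hodge structure is $i^{p-q}$ on the $(p,q)$-component, and the Hodge norm at a point of $D$ is given by $\|v\|^2=\langle Cv,\bar v\rangle$.
We write $|\bullet|$ for fixed Hermitian norms on $H_{\CC}$ and on its endomorphisms.
Cones are sharp and are generated by finitely many commuting nilpotent elements of $\frakg_{\QQ}$.
We call $F\in\check D$ {\it $N$-horizontal} if $NF^p\subset F^{p-1}$ for all $p$.

\subsection{Nilpotent orbits}
Let $\sigma$ be a cone with generators $N_j$.
The pair $(\sigma,F)$ generates a nilpotent orbit if $F$ is $N_j$-horizontal for all $j$ and $\exp(i\sum y_jN_j)F\in D$ when all $y_j$ are large.
We fix such a pair, and use the following results.
\begin{itemize}
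\item[(N1)] (\cite{S}, \cite{CK1})
$W(N)$ is constant on the relative interior of each face of $\sigma$, and $W(N)_k^{\perp}=W(N)_{-k-3}$.
The pair $(W(\sigma),F)$ is a mixed Hodge structure, of which each $N\in\sigma$ is a $(-1,-1)$-morphism.
For $N\in\sigma^{\circ}$ the form $\langle\bullet,N^j\bullet\rangle$ polarizes $P_{j-1}(N)$.

\item[(N2)] (\cite[Proposition 2.20, Lemma 3.12]{CKS}, \cite[Lemma 6.24]{S})
There is $\delta\in\frakg$, commuting with $\sigma$ and satisfying $\delta W(\sigma)_k\subset W(\sigma)_{k-2}$, such that $\hat F=e^{-i\delta}F$ gives an $\RR$-split LMHS.
For every $N\in\sigma^{\circ}$ we have $e^{iN}\hat F\in D$, and $(H_{\RR},N,\hat F)$ is a direct sum of objects $\Sym^mS\otimes E$.
Here $E$ is a real Hodge structure on which $N=0$, and $S=\RR v_0\oplus\RR v_1$ is the nilpotent orbit of weight one with $Nv_1=v_0$, $Nv_0=0$ and $F^1=\CC v_1$.

\item[(N3)] (\cite[Theorem 5.21]{CKS}, \cite[\S 3.4]{K})
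Let $N_1,\ldots,N_n\in\sigma$ be rational with sum in $\sigma^{\circ}$, and put $W^j=W(N_1+\cdots+N_j)$.
There is a decomposition $H_{\RR}=\bigoplus_{l\in\ZZ^n}H_l$ with $W^j_{k-1}=\bigoplus_{l_j\leq k}H_l$.
For $y_1\geq\cdots\geq y_n\gg0$ and $y_{n+1}=1$, the Hodge norm at $\exp(i\sum y_jN_j)\hat F$ satisfies, uniformly in $y_j$ and $v=\sum v_l$,
$$\|v\|^2\asymp\sum_l\prod_{j=1}^n(y_j/y_{j+1})^{l_j}\,|v_l|^2.$$
\end{itemize}

Let $H_{\CC}=\bigoplus I^{p,q}$ and $\frakg_{\CC}=\bigoplus\frakg^{p,q}$ be the Deligne decompositions for $(W(\sigma),F)$, and put $\frakq=\bigoplus_{p<0}\frakg^{p,q}$.
The map $\frakq\to\check D$, $X\mapsto e^XF$, is a chart around $F$.
The next observation is due to Cattani and Kaplan \cite[\S 2]{CK2}.

\begin{lem}\label{chart}
For $N\in\sigma$ and $X\in\frakq$, the filtration $e^XF$ is $N$-horizontal if and only if $[N,X]=0$.
\end{lem}
\begin{proof}
Horizontality means that $\Ad(e^{-X})N\in\bigoplus_{p\geq-1}\frakg^{p,q}$.
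Since $N\in\frakg^{-1,-1}$, the difference $\Ad(e^{-X})N-N$ lies in $\bigoplus_{p\leq-2}\frakg^{p,q}$.
So horizontality means that $N$ commutes with $e^X$, or equivalently with the nilpotent element $X$.
\end{proof}

\subsection{Neighborhoods of boundary points}\label{nbd}
We recall the topology from \cite[Chapter 3]{KU}.
Put $\Gamma(\sigma)=\Gamma\cap\exp\sigma$.
Strong compatibility means that $\Gamma$ preserves $\Sigma$ and that each $\sigma\in\Sigma$ is generated by $\log\Gamma(\sigma)$.
Let $m_1,\ldots,m_r$ be non-zero generators of the dual monoid of $\Gamma(\sigma)$, viewed as linear forms on $\sigma_{\RR}$.
The associated affine toric variety $\toric_{\sigma}$ has coordinates $q^{m_k}$.
Its open torus consists of the points $\ee(z)$, $z\in\sigma_{\CC}$, where $\ee(z)^m=e^{2\pi im(z)}$.
For a face $\tau$ let $0_{\tau}$ be the point at which $q^m$ is $1$ if $m|_{\tau}=0$ and is $0$ otherwise.
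Every point has the form $\ee(b)0_{\tau}$ with $b\in\sigma_{\CC}$.

Let $E_{\sigma}\subset\toric_{\sigma}\times\check D$ be the set of $(\ee(b)0_{\tau},\Phi)$ such that $(\tau,e^b\Phi)$ generates a nilpotent orbit.
Taking the class of this orbit defines $\varphi_{\sigma}:E_{\sigma}\to\Gamma\bs D_{\Sigma}$.
The set $E_{\sigma}$ has the {\it strong topology}: the finest one making continuous every analytic map from an analytic space to $\toric_{\sigma}\times\check D$ with image in $E_{\sigma}$.
The space $\Gamma\bs D_{\Sigma}$ has the finest topology making all $\varphi_{\sigma}$ continuous.

The analytic map $q\mapsto(q,F)$ sends a neighborhood of $0_{\sigma}$ into $E_{\sigma}$.
Hence
\begin{equation}\label{orbitconv}
\exp\Bigl(i\sum y_jN_j\Bigr)F\longrightarrow(\sigma,\exp(\sigma_{\CC})F)\quad\text{in }\Gamma\bs D_{\Sigma}\text{ as all }y_j\to\infty,
\end{equation}
and $\Gamma\bs D$ is dense.
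We shall use {\it extension by continuity} \cite[Chapter I, \S 8.5]{B}: a map from a dense subset to a regular Hausdorff space extends continuously if and only if it has a limit at every point.

\begin{lem}\label{open}
The maps $\varphi_{\sigma}$ are open.
\end{lem}
\begin{proof}
Suppose $a\in E_{\sigma}$ and $a'\in E_{\rho}$ have the same image.
It is enough to find a germ of an analytic map which sends $a$ to $a'$, sends $E_{\sigma}$ into $E_{\rho}$, and commutes with the maps to $\Gamma\bs D_{\Sigma}$.
Indeed such a germ is continuous for the strong topologies, so $\varphi_{\sigma}^{-1}\varphi_{\rho}(O)$ is then open for every open $O\subset E_{\rho}$.

Let $\tau$ be the face belonging to $a$.
A complement to the lattice of $\tau_{\RR}$ in the lattice of $\sigma_{\RR}$ gives a torus $T$ and an open subset $\toric_{\tau}\times T\subset\toric_{\sigma}$, in which $a$ has the form $(0_{\tau},t_0,\Phi_0)$.
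Let $\ell$ be a local inverse of $\ee$ on $T$ near $t_0$.
The maps
\begin{equation}\label{retract}
(q,t,\Phi)\mapsto(q,e^{\ell(t)}\Phi),\qquad(q,\Phi)\mapsto(q,t_0,e^{-\ell(t_0)}\Phi)
\end{equation}
go from $E_{\sigma}$ to $E_{\tau}$ and back, over $\Gamma\bs D_{\Sigma}$.
So we may assume $a=(0_{\sigma},\Phi_0)$ and $a'=(0_{\rho},\Phi_1)$.
Then $\rho=\Ad(\gamma)\sigma$ and $\Phi_1=\gamma e^{-b}\Phi_0$ for some $\gamma\in\Gamma$ and $b\in\sigma_{\CC}$.
We take the map $(q,\Phi)\mapsto(\gamma(\ee(b)q),\gamma e^{-b}\Phi)$.
\end{proof}

\begin{dfn}
Fix rational generators $N_1,\ldots,N_n$ of $\sigma$.
A net of points $(z_1,\ldots,z_n,X)\in\CC^n\times\frakg_{\CC}$, with $z_j=x_j+iy_j$, is {\it regular} if for all $j$ and all $c>0$
$$x_j\text{ is bounded},\quad y_j\to\infty,\quad X\to0,\quad y_j^c[N_j,X]\to0.$$
We write $x=\sum x_jN_j$, $y=\sum y_jN_j$ and $z=x+iy$.
\end{dfn}

\begin{prop}\label{regular}
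Any net in $\varphi_{\sigma}^{-1}(\Gamma\bs D)$ converging to $(0_{\sigma},F)$ in $E_{\sigma}$ is eventually of the form $(\ee(z),e^XF)$ for a regular net.
\end{prop}
\begin{proof}
The net converges in $\toric_{\sigma}\times\check D$.
So we can write it as $(\ee(x+iy),e^XF)$ with $x$ bounded, $X\in\frakq$, $X\to0$ and $m_k(y)\to\infty$ for all $k$.
Put $N=\sum N_j$ and $s=\min_km_k(y)/m_k(N)$.
Then $y-sN\in\sigma$, so $y=\sum y_jN_j$ with $y_j\geq s\to\infty$.

Fix $j$ with $N_j\neq0$, and put
$$\mu(q)=\max\{|q^{m_k}|\;:\;m_k(N_j)>0\}.$$
This function vanishes at $\ee(b)0_{\tau}$ exactly when $N_j\in\tau$.
Thus, on the part of $E_{\sigma}$ over the chart, $\mu(q)=0$ implies $[N_j,X]=0$ by Lemma \ref{chart}.
On this part define
$$\psi=|\log\mu(q)|^c\,|[N_j,X]|\quad\text{if }\mu(q)\neq0,\qquad\psi=0\quad\text{if }\mu(q)=0.$$
Pull back by any analytic map with image in $E_{\sigma}$.
The entries of $[N_j,X]$ become holomorphic functions vanishing on the common zeros of the $q^{m_k}$ that occur in $\mu$.
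By R\"uckert's Nullstellensatz, near each such zero $|[N_j,X]|^a=O(\mu)$ for some $a>0$.
Hence the pull-back of $\psi$ is continuous.
This shows that $\psi$ is continuous in the strong topology, so $\psi\to0$ along our net.
Finally $m_k(y)\geq y_jm_k(N_j)$ gives $y_j=O(|\log\mu|)$.
\end{proof}

By Lemma \ref{open} and Proposition \ref{regular}, a map on $\Gamma\bs D$ has a given limit at $(\sigma,\exp(\sigma_{\CC})F)$ as soon as it has this limit along $e^ze^XF$ for all regular nets.

\subsection{Comparison with the $\RR$-split orbit}
To prove convergence along a regular net we may pass to subnets and renumber, and so assume $y_1\geq\cdots\geq y_n$.
Let $X_j$ be the orthogonal projection of $X$ to the common centralizer of $N_1,\ldots,N_j$ in $\frakg_{\CC}$, with $X_0=X$.
Since $|X_{j-1}-X_j|\leq|X-X_j|=O(\sum_{k\leq j}|[N_k,X]|)$, we have
\begin{equation}\label{small}
X_j\to0,\qquad y_j^c(X_{j-1}-X_j)\to0\quad\text{for all }c>0.
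\end{equation}

\begin{prop}\label{compare}
Along a regular net, $e^ze^XF$ eventually lies in $D$.
The ratio of the Hodge norms at $e^ze^XF$ and at $e^{iy}\hat F$ tends to $1$ uniformly on $H_{\CC}-\{0\}$.
\end{prop}
\begin{proof}
We have $e^ze^XF=g\,e^{iy}\hat F$ with $g=\exp(\Ad(e^z)X)\,e^{x+i\delta}\in G_{\CC}$.
Let $\|\bullet\|$ be the operator norm for the Hodge norm at $e^{iy}\hat F$.
It is enough to prove $\|g-1\|\to0$.
Indeed, if $h\in G$ moves $e^{iy}\hat F$ to a fixed point of $D$, then $hgh^{-1}\to1$, and both assertions follow.

An endomorphism $A$ commuting with $N_1,\ldots,N_{j-1}$ preserves $W^1,\ldots,W^{j-1}$.
So (N3) gives a constant $c$ with
\begin{equation}\label{opnorm}
\|A\|=O(y_j^c|A|)\qquad(1\leq j\leq n+1).
\end{equation}
If $A$ commutes with $\sigma$ and lowers $W(\sigma)$ by two, then (N3) gives $\|A\|=O(y_n^{-1}|A|)$.
In particular $\|x+i\delta\|\to0$.
Next,
$$\Ad(e^z)X=X_n+\sum_{j=1}^n\Ad\Bigl(\exp\sum_{k\geq j}z_kN_k\Bigr)(X_{j-1}-X_j).$$
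The $j$-th summand commutes with $N_1,\ldots,N_{j-1}$, and its fixed norm is at most a power of $y_j$ times $|X_{j-1}-X_j|$.
By \eqref{small} and \eqref{opnorm}, every term on the right tends to $0$ in operator norm.
\end{proof}

\section{Maps to the Satake compactification}
\subsection{Preliminary}
We identify $V\in\scrH$ with the complex structure $J$ on $H_{\RR}$ that equals $i$ on $V$.
Then $p^{\ev}(F)$ is the Weil operator of $F$, and the metric $\langle J\bullet,\bullet\rangle$ is the Hodge metric.
If $U\subset H_{\RR}$ is isotropic, the orthogonal complement of $U$ in $U^{\perp}$ for this metric is $J$-stable.
It defines a point $\pi_U(J)$ of the Siegel space of $U^{\perp}/U$, whose metric is the quotient metric.

The set $\scrH_S$ consists of the pairs $(U,J)$ with $U$ rational isotropic and $J$ in the Siegel space of $U^{\perp}/U$.
We use two properties of its Satake topology (\cite[\S 4]{BB}, \cite[Chapter III, \S 6]{AMRT}).
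\begin{itemize}
\item[(S1)] If the metrics of a net $J_{\alpha}\in\scrH$ tend to $0$ on $U$, and $\pi_U(J_{\alpha})\to J$, then $J_{\alpha}\to(U,J)$.
\item[(S2)] $G_{\ZZ}\bs\scrH_S$ is compact Hausdorff.
Each $a\in\scrH_S$ has a basis of open neighborhoods $O$ such that, for $\gamma\in G_{\ZZ}$, we have $\gamma O=O$ if $\gamma a=a$ and $\gamma O\cap O=\emptyset$ otherwise.
\end{itemize}
It follows that $\Gamma\bs\scrH_S$ is regular Hausdorff for every $\Gamma\subset G_{\ZZ}$.
Indeed the $\Gamma$-orbits are closed.
Moreover, take a closed neighborhood of the class of $a$ in $G_{\ZZ}\bs\scrH_S$ contained in the image of $O$, and let $K$ be its inverse image in $O$.
Then $\Gamma K$ is closed.

\subsection{Limits along regular nets}
Let $(\sigma,F)$ generate a nilpotent orbit and put $U=W(\sigma)_{-2}$.
The filtrations $F$ and $\hat F$ induce the same Weil operator $C$ on $\Gr_{-1}=U^{\perp}/U$.

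\begin{lem}\label{split}
$\pi_U(p^{\ev}(e^{iN}\hat F))=\varepsilon_NC$ for every $N\in\sigma^{\circ}$.
\end{lem}
\begin{proof}
Let $J=p^{\ev}(e^{iN}\hat F)$, and use the decomposition of (N2).
The subspaces $v_0^kv_1^k\otimes E$ of the summands $\Sym^{2k}S\otimes E$ span a complement $H'$ of $U$ in $U^{\perp}$.
Such a subspace maps into $N^kP_{2k-1}(N)$.
On it $C$ is the Weil operator $C_E$ of $E$, because $v_0^kv_1^k$ has type $(k,k)$ in the LMHS.

The Weil operator of $e^{iN}F$ on $S$ sends $v_0$ to $v_1$ and $v_1$ to $-v_0$.
So $J$ acts on $v_0^kv_1^k\otimes E$ by $(-1)^kC_E$.
In particular $JH'\subset H'\subset U^{\perp}$, which says that $H'$ is orthogonal to $U$ for the metric.
\end{proof}

\begin{prop}\label{satlim}
Consider $J=p^{\ev}(e^ze^XF)\in\scrH_S$ along a regular net.
\begin{itemize}
\item[(1)] If $\sigma$ is Satake-type, then $J\to(U,\varepsilon_NC)$, where $N\in\sigma^{\circ}$.
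\item[(2)] If $y=sN$ with fixed $N\in\sigma^{\circ}$ and $s\to\infty$, then $J\to(U,\varepsilon_NC)$.
\item[(3)] If $y=e^sN'+sN$ with fixed rational $N'\in\sigma$, $N\in\sigma^{\circ}$ and $s\to\infty$, then a subnet of $J$ converges to a point $(U',J')$ with $W(N')_{-2}\subset U'$.
\end{itemize}
\end{prop}
\begin{proof}
We check the hypotheses of (S1).
By Proposition \ref{compare} we may do so for $e^{iy}\hat F$.

(1) By Lemma \ref{split} and condition (b), the projection $\pi_U$ is constantly $\varepsilon_NC$.
Assume $y_1\geq\cdots\geq y_n$.
Condition (a) gives
$$U\subset U^{\perp}\subset(W^j_{-2})^{\perp}=W^j_{-1}.$$
So $U$ is a sum of spaces $H_l$ with all $l_j\leq0$ and $l_n\leq-1$.
By (N3) the metric on $U$ is $O(1/y_n)$.

(2) The projection is again constant.
Write $N$ as a combination of all the $N_j$ with positive coefficients.
Then (N3) shows that the metric on $U$ is $O(1/s)$.

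(3) Apply (N3) to the pair $N',N$, and put
$$U'=W^1_{-2}+(W^1_{-1}\cap W^2_{-2}).$$
By (N1) we have $U'^{\perp}=W^1_{-2}+(W^1_{-1}\cap W^2_{-1})$, so $U'$ is rational and isotropic.
On $H_l$ the metric has size $(e^s/s)^{l_1}s^{l_2}$.
It therefore tends to $0$ on $U'$ and is bounded on $U'^{\perp}$.
The quotient metrics on $U'^{\perp}/U'$ are bounded and have constant determinant.
Hence the projections $\pi_{U'}$ stay in a compact set, and a subnet converges.
\end{proof}

\subsection{The extension criterion}
\begin{proof}[Proof of Theorem \ref{main1}]
If $\sigma$ is Satake-type, the limit exists and has the stated value by Propositions \ref{regular} and \ref{satlim}(1).

Conversely, suppose that the limit exists, and represent it by $a\in\scrH_S$.
Choose $O$ as in (S2).
By \eqref{orbitconv}, for large $R$ the connected set
$$\{p^{\ev}(e^{iy}F)\;:\;y_1,\ldots,y_n>R\}$$
lies in the disjoint union of the $G_{\ZZ}$-translates of $O$.
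It lies in one of them, and after translating $a$ we may call that one $O$.
Any limit in $\scrH_S$ of these points, with all $y_j\to\infty$, belongs both to $G_{\ZZ}a$ and to the closure of $O$.
So it equals $a$.
Proposition \ref{satlim}(2) now gives $a=(U,\varepsilon_NC)$ for all $N\in\sigma^{\circ}$, which proves (b).
Proposition \ref{satlim}(3) gives $W(N')_{-2}\subset U$ for all rational $N'\in\sigma$, which proves (a) by (N1).

The last assertion follows by extension by continuity.
\end{proof}

\begin{cor}\label{vhs}
Let $Y$ be the complement of a normal crossing divisor in a complex manifold $\bar Y$.
Let $Y\to G_{\ZZ}\bs D$ be a period map with unipotent local monodromy.
Its composite with $p^{\ev}$ has a limit in $G_{\ZZ}\bs\scrH_S$ at a point of $\bar Y$ if and only if the monodromy cone at that point is Satake-type.
\end{cor}
\begin{proof}
Take coordinates $t$ centered at the point, with divisor $t_1\cdots t_n=0$, and put $t_j=e^{2\pi iz_j}$ for $j\leq n$.
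By the nilpotent orbit theorem \cite{S} and Lemma \ref{chart}, the period map lifts to $e^ze^{X(t)}F$, where $X$ is holomorphic, $X(0)=0$, and $[N_j,X]$ is divisible by $t_j$.
So $t\to0$ with bounded $x_j$ gives regular nets.
The preceding proof applies with $e^{iy}e^{X(t)}F$ in place of $e^{iy}F$.
\end{proof}

\begin{rem}
Subdivision cannot remove the obstruction.
Suppose that all cones of a finite subdivision of $\sigma$ are Satake-type.
Those of full dimension cover $\sigma$ and have weight filtration $W(\sigma)$, so $\sigma$ satisfies (a).
It satisfies (b) because $\varepsilon_N$ is real-analytic on $\sigma^{\circ}$ and constant on an open subset.
\end{rem}

\section{Maps to the toroidal compactifications}
For an isotropic subspace $U$ we write, as in \cite{H2}, $\eta(U)=\{M\in\frakg\;:\;MH_{\RR}\subset U\}$.
The elements of $\eta(U)$ kill $U^{\perp}$, so the product of any two of them is zero.

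\subsection{LMHS with $N^2=0$}
In this subsection $(\sigma,F)$ generates a nilpotent orbit and $N^2=0$ for all $N\in\sigma$.
The weights of the LMHS are then $0,-1,-2$, and $\sigma\subset\eta(U)$ for $U=W(\sigma)_{-2}$.

\begin{lem}\label{transverse}
We have $F^p+\bar F^{-p-1}=H_{\CC}$ for all $p$, and the sum \eqref{tilde} defining $\tilde F$ is direct.
\end{lem}
\begin{proof}
The first equality holds on every pure Hodge structure of weight at least $-2$.
It therefore holds on each graded piece, and hence on $H_{\CC}$.

Since $U$ is pure of weight $-2$, the space $F^p\cap\bar F^{-p-1}$ meets $U_{\CC}$ trivially.
The mixed Hodge structure $H_{\RR}/U$ has weights $0$ and $-1$, so it is $\RR$-split.
Thus $F^p\cap\bar F^{-p-1}$ embeds in the subspace $I^{p,-p-1}\oplus I^{p,-p}\oplus I^{p+1,-p-1}$ of this quotient.
These subspaces are independent as $p$ runs over the even integers.
\end{proof}

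Let $N\in\sigma$.
The quotient $H_{\RR}/\Ker N$ of $\Gr_0$ is a Hodge structure of weight $0$.
It is polarized by $\phi_N$, since $\phi_N$ is a limit of polarizations of $\Gr_0$ and is non-degenerate on this quotient.
Every $N$-horizontal $F'$ near $F$ also induces a Hodge structure on it polarized by $\phi_N$.
Indeed $F'=e^XF$ with $X$ small and $[N,X]=0$, so $e^X$ acts on the complexified quotient by an isometry of $\phi_N$ close to $1$.

For such $F'$, decompose $H_{\RR}/\Ker N=H^{\ev}\oplus H^{\od}$ according to the parity of $p$ in the Hodge type $(p,-p)$.
Let $N^{\ev}$ and $N^{\od}$ be the two projections followed by $N$, regarded as endomorphisms of $H_{\RR}$.
They lie in $\eta(U)$, because the decomposition is $\phi_N$-orthogonal.
We have $N=N^{\ev}+N^{\od}$, and we define
$$N^+_{F'}=N^{\ev}-N^{\od}.$$
The symmetric form of $N^+_{F'}$ is the Hodge metric of $H_{\RR}/\Ker N$.
In particular $N^+_{F'}=N$ if $\phi_N\geq0$, and $N^+_{F'}=-N$ if $\phi_N\leq0$.
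The element $N^+_{F'}$ is continuous in $F'$.
For $F'=F$ it is linear in $N$, being the Weil operator of $\Gr_0$ followed by $N$.

If $p$ is odd and $v\in F'^p$, the even part of the class of $v$ is represented by an element of $F'^{p+1}$.
The same holds with the parities exchanged.
So horizontality gives
\begin{equation}\label{preserve}
N^{\ev}F'^p\subset F'^p\quad(p\text{ odd}),\qquad N^{\od}F'^p\subset F'^p\quad(p\text{ even}).
\end{equation}

\begin{prop}\label{asymptotic}
Take a regular net with $y_1\geq\cdots\geq y_n$.
With $X_j$ as in \eqref{small}, put
$$F_j=e^{X_j}F,\qquad w=x+i\sum_{j=1}^ny_j(N_j)^+_{F_j}.$$
Then $e^{-w}p^{\ev}(e^ze^XF)\to\tilde F$ in the Lagrangian Grassmannian $\check{\scrH}$.
Moreover, for $N\in\sigma^{\circ}$ and $s\gg0$,
\begin{equation}\label{exact}
p^{\ev}(e^{isN}F)=\exp(isN^+_F)\tilde F.
\end{equation}
\end{prop}
\begin{proof}
The filtration $F_j$ is $N_j$-horizontal and tends to $F$.
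Use it to decompose $N_j=N_j^{\ev}+N_j^{\od}$, and put
$$A_j=2i\sum_{k\geq j}y_kN_k^{\od},\qquad B_j=2i\sum_{k\geq j}y_kN_k^{\ev}.$$
Then $z-w=A_1$ and $\bar z-w=\bar B_1$, and all these elements lie in the abelian algebra $\eta(U)_{\CC}$.
Therefore
\begin{equation}\label{intersect}
e^{-w}p^{\ev}(e^zF_0)=\sum_{p\text{ even}}e^{A_1}F_0^p\cap\overline{e^{B_1}F_0^{-p-1}}.
\end{equation}
Let $g_j=e^{X_{j-1}}e^{-X_j}$, so that $F_{j-1}=g_jF_j$.
For even $p$, \eqref{preserve} gives
$$e^{A_j}F_{j-1}^p=(e^{A_j}g_je^{-A_j})\,e^{A_{j+1}}F_j^p.$$
Here $e^{\pm A_j}=1\pm A_j=O(y_j)$, while $y_j^2(g_j-1)\to0$ by \eqref{small}.
So the factor in parentheses tends to $1$.
Using this for $j=1,\ldots,n$, with $A_{n+1}=0$, we get $e^{A_1}F_0^p\to F^p$.
The same argument gives $e^{B_1}F_0^{-p-1}\to F^{-p-1}$.

By Lemma \ref{transverse} the limiting intersections are transverse and their sum is direct.
Hence \eqref{intersect} converges to $\tilde F$, which is thus Lagrangian.
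If $X=0$, then every $g_j$ is $1$ and \eqref{intersect} equals $\tilde F$.
This proves \eqref{exact}.
\end{proof}

\subsection{Limits at a boundary point}
Let $\Sigma'$ be a toroidal fan, and write $E'_{\sigma'}$ for the space of \S\ref{nbd} attached to $\scrH$ and $\sigma'\in\Sigma'$.
We use the following standard facts (\cite{AMRT}, \cite{CCK}, \cite[Theorem A]{KU}).
\begin{itemize}
\item[(T1)] Let $U'=W(\sigma')_{-2}$.
Each $M\in\sigma'$ lies in $\eta(U')$ and satisfies $\phi_M\geq0$ and $e^{iM}\scrH\subset\scrH$.
The open set $\Omega=\{V\in\check{\scrH}:V\cap U'_{\CC}=0\}$ contains $\scrH$.
The group $\eta(U')_{\CC}$ acts on $\Omega$ freely and properly.
\item[(T2)] $E'_{\sigma'}$ is open in $\toric_{\sigma'}\times\check{\scrH}$, so its strong topology is the usual one.
The space $\Gamma\bs\scrH_{\Sigma'}$ is locally compact Hausdorff.
It is the quotient of $\Gamma_1\bs\scrH_{\Sigma'}$ by $\Gamma/\Gamma_1$ for any normal subgroup $\Gamma_1$ of finite index.
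If $\Gamma$ is neat, then $\Gamma(\sigma')^{\gp}\bs\scrH_{\sigma'}\to\Gamma\bs\scrH_{\Sigma'}$ is a local homeomorphism.
\end{itemize}
Here $\scrH_{\sigma'}$ denotes the space for the fan of faces of $\sigma'$.

\begin{lem}\label{lift}
Let $T_R$ $(R\gg0)$ be a decreasing family of non-empty connected subsets of $\scrH$ whose images converge to a point of $\Gamma\bs\scrH_{\Sigma'}$.
Then there are $\sigma'\in\Sigma'$ and $R_0$ with the following properties, where $U'=W(\sigma')_{-2}$.
\begin{itemize}
\item[(1)] If a unipotent $\gamma\in\Gamma$ preserves all $T_R$, then $\log\gamma\in\sigma'_{\RR}$.
\item[(2)] Let $M\in\eta(U')$ and $V\in\check{\scrH}$.
If $e^{isM}V\in T_{R_0}$ for $s\gg0$, then $M\in\sigma'$.
If $e^{isM}V$ eventually lies in each $T_R$, then $M\in\sigma'^{\circ}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Gamma_1\subset\Gamma$ be neat, normal and of finite index.
The limit has finitely many preimages in $\Gamma_1\bs\scrH_{\Sigma'}$.
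The sets $T_R$ eventually map into the union of any disjoint neighborhoods of these preimages.
Being connected and decreasing, they converge to one preimage.
Replacing $\gamma$ by a power in (1), we may therefore assume that $\Gamma$ is neat.

Represent the limit by $(\sigma',\exp(\sigma'_{\CC})V_0)$.
Take an open neighborhood $O$ of this point in $\Gamma(\sigma')^{\gp}\bs\scrH_{\sigma'}$ which embeds in $\Gamma\bs\scrH_{\Sigma'}$, and let $\tilde O$ be its inverse image in $\scrH$.
Since $\Gamma$ acts freely on $\scrH$, the translates of $\tilde O$ indexed by $\Gamma/\Gamma(\sigma')^{\gp}$ are disjoint.
For large $R$ the set $T_R$ lies in one of them.
After changing the representative we have $T_R\subset\tilde O$.
This proves (1), and shows that the images of the $T_R$ converge in $O$.

Let $K\subset\Omega$ be a compact neighborhood of $V_0$, and let $M_0\in\sigma'$.
By Lemma \ref{open}, for large $R$,
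$$T_R\subset\{e^wV'\;:\;V'\in K,\ w\in\sigma'_{\CC},\ \Im w\in M_0+\sigma'\}.$$
Choose $R_0$ so that this holds for $M_0=0$.
If $e^{isM}V=e^wV'$ with $V'\in K$, properness bounds $|sM-\Im w|$ by a constant depending only on $V$ and $K$.
Dividing by $s$ gives $M\in\sigma'$.
For the last assertion, take $M_0$ whose distance from the relative boundary of $\sigma'$ exceeds this constant.
\end{proof}

\begin{thm}\label{pointwise}
Let $(\sigma,\exp(\sigma_{\CC})F)\in D_{\Sigma}$.
Let $N_1,\ldots,N_n\in\log\Gamma(\sigma)$ generate the edges of $\sigma$, and put $N=\sum N_j$.
Then $p^{\ev}:\Gamma\bs D\to\Gamma\bs\scrH_{\Sigma'}$ has a limit at this point if and only if there is $\sigma'\in\Sigma'$ such that
\begin{itemize}
\item[(i)] $\sigma\subset\sigma'_{\RR}$, so that all elements of $\sigma$ have square zero;
\item[(ii)] $N^+_F\in\sigma'^{\circ}$;
\item[(iii)] $(N_j)^+_{F'}\in\sigma'$ for each $j$ and each $N_j$-horizontal $F'$ close enough to $F$.
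\end{itemize}
The limit is then $(\sigma',\exp(\sigma'_{\CC})\tilde F)$.
\end{thm}
\begin{proof}
The case $\sigma=\{0\}$ is clear, so let $\sigma\neq\{0\}$.
Assume (i)--(iii).
By \eqref{exact} and (T1), $(\sigma',\tilde F)$ generates a nilpotent orbit for $\scrH$.
Take a regular net as in Proposition \ref{asymptotic}.
By (i) and (iii), eventually
$$w\in\sigma'_{\CC},\qquad\Im w\in y_n\sum_j(N_j)^+_{F_j}+\sigma'.$$
The sum tends to $N^+_F\in\sigma'^{\circ}$, so $\ee(w)\to0_{\sigma'}$.
Thus
$$(\ee(w),\,e^{-w}p^{\ev}(e^ze^XF))\to(0_{\sigma'},\tilde F)\quad\text{in }E'_{\sigma'},$$
and the limit exists and has the stated value.

Conversely, assume that the limit exists.
Let $S_{R,j}$ be the set of filtrations
$$\exp(x+isN+is'N_j)\,e^XF$$
with $x\in\sigma_{\RR}$, $s>R$, $s'\geq0$, and $X\in\frakg_{\CC}$ satisfying $[N_j,X]=0$ and $|X|\leq e^{-2\pi s}$.
We claim that $S_{R,j}\subset D$ for large $R$, and that these sets converge to the given boundary point.

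For $M\in\log\Gamma(\sigma)$ and $t\in\CC$, let $t^M\in\toric_{\sigma}$ have coordinates $t^{m_k(M)}$.
Consider the analytic map
$$(u,t,t',Y)\mapsto(u\,t^N\,t'^{N_j},\,e^{tY}F),$$
where $u$ lies in the torus and $Y$ in the centralizer of $N_j$ in $\frakg_{\CC}$.
It sends $\{t=0\}$ to $(0_{\sigma},F)$.
If $t\to0$ with $tt'\neq0$ and $(u,t',Y)$ in a compact set, we obtain a regular net.
By Proposition \ref{compare} such points map into $E_{\sigma}$ for small $t$.
So do the points with $t'=0$ and $t$ small, since $e^{tY}F$ is $N_j$-horizontal.
The map is therefore continuous into $E_{\sigma}$ on a neighborhood of the compact set on which $t=0$, $u\in\ee(\sigma_{\RR})$, $|t'|\leq1$ and $|Y|\leq1$.
This proves the claim.

Each $S_{R,j}$ is connected and contains $e^{isN}F$ for $s>R$.
Hence Lemma \ref{lift} applies to $T_R=\bigcup_jp^{\ev}(S_{R,j})$.
These sets are stable under $\Gamma(\sigma)^{\gp}$, so Lemma \ref{lift}(1) gives (i).
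In particular $U\subset U'$.
Lemma \ref{lift}(2) and \eqref{exact} give (ii).

Finally fix a large $s>R_0$.
By Lemma \ref{chart}, an $N_j$-horizontal $F'$ close enough to $F$ is $e^XF$ with $[N_j,X]=0$ and $|X|\leq e^{-2\pi s}$.
Then $F''=e^{isN}F'$ generates a nilpotent orbit for $\RR_{\geq0}N_j$, and $p^{\ev}(e^{is'N_j}F'')\in T_{R_0}$ for $s'\geq0$.
Applying \eqref{exact} to this orbit and using Lemma \ref{lift}(2), we get $(N_j)^+_{F''}\in\sigma'$.
Since $N_jN=0$, the filtrations $F'$ and $F''$ agree modulo $\Ker N_j$.
This proves (iii).
\end{proof}

\subsection{Even-type and odd-type edges}\label{edges}
Suppose that $\phi_N$ is semidefinite and that $M\in\frakg$ is nilpotent and commutes with $N$.
On $H_{\RR}/\Ker N$ the operator $M$ is nilpotent and skew-symmetric for a definite form, so it vanishes.
Hence $NM=0$.
In particular, if the forms of all edges of a cone are semidefinite, then all elements of the cone have square zero.

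\begin{proof}[Proof of Theorem \ref{main2}]
Assume the conditions of the theorem, and let $\sigma'$ be the smallest cone of $\Sigma'$ containing $\sigma^+$.
We have just seen that the elements of $\sigma$ have square zero.
The elements $(N_j)^+_{F'}=\pm N_j$ do not depend on $F'$, and they generate $\sigma^+$.
So (i)--(iii) of Theorem \ref{pointwise} hold, and extension by continuity gives $\tilde p^{\ev}$.

Conversely, suppose that the extension exists, and let $(\RR_{\geq0}N,F)$ generate a point of $D_{\Sigma}$.
By (i), $N^2=0$.
Suppose that $\phi_N$ is indefinite, so that $H^{\ev}$ and $H^{\od}$ are both non-zero.
Then $\dim H^{\od}\geq2$, because the types $(p,-p)$ with $p$ odd occur in conjugate pairs.

Let $Z$ be the identity component of the centralizer of $N$ in $G$.
For $g\in Z$ apply Theorem \ref{pointwise} to $gF$.
By (ii), the resulting cone $\sigma'(g)$ is the unique cone of $\Sigma'$ whose relative interior contains
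$$N^+_{gF}=\Ad(g)N^+_F.$$
By (iii) and the continuity of $N^+_{gF}$, this cone is locally constant in $g$.
Hence a single cone $\sigma'$ contains the whole orbit $\Ad(Z)N^+_F$.

The group $Z$ maps onto the identity component of the orthogonal group of $(H_{\RR}/\Ker N,\phi_N)$.
To see this, choose an isotropic complement $L$ of $\Ker N$, and let an isometry of $L$ act on $NL$ through $N$ and trivially on $(L+NL)^{\perp}$.
Let $\xi$ and $\xi'$ be linear forms of Hodge norm one on $H^{\ev}$ and $H^{\od}$.
Consider the hyperbolic rotation which multiplies $\xi\pm\xi'$ by $e^{\pm s}$ and is trivial on $\Ker\xi\cap\Ker\xi'$.
It carries the Hodge metric to a form $\frac12e^{2s}(\xi+\xi')^2+O(1)$ as $s\to\infty$.
Since $\sigma'$ is a closed cone, it contains an element with form $(\xi+\xi')^2$.

A form of rank one spans an extreme ray of the cone of positive semidefinite forms, so this element spans an edge of $\sigma'$.
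Varying $\xi'$ gives infinitely many edges, which is impossible.
Thus $\phi_N$ is semidefinite, and every rank one cone is even-type or odd-type.
Now (iii) shows that each $\sigma^+$ lies in a cone of $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hayama}]
If $\Sigma$ is even-type (resp.\ odd-type), then $\Sigma$ (resp.\ $-\Sigma$) is a toroidal fan by \eqref{exact}, and Theorem \ref{main2} applies.
Complex conjugation identifies $\scrH_{-\Sigma}$ with $\bar{\scrH}_{\Sigma}$.
It remains to compare the formulas.

The Deligne decomposition of $F$ is obtained from that of $\hat F$ by applying $e^{i\delta}$.
So the subspace used in \cite[\S 2.4]{H1} is
$$\bigoplus_{p\text{ even}}(I^{p,-p-1}\oplus I^{p,-p})\qquad\Bigl(\text{resp. }\bigoplus_{p\text{ odd}}(I^{p,-p-1}\oplus I^{p,-p})\Bigr).$$
We have $\overline{I^{p,-p-1}}=I^{-p-1,p}$ and $\overline{I^{p,-p}}\subset I^{-p,p}\oplus I^{-p-1,p-1}$.
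Hence the $p$-th summand lies in $F^p\cap\bar F^{-p-1}$.
By dimension, the subspace is $\tilde F$ (resp.\ its conjugate).
The maps of \cite{H1} to the Satake compactification are the composites with $\zeta$ (resp.\ $\bar\zeta$).
\end{proof}

For neat $\Gamma$, the space $\Gamma\bs D_{\Sigma}$ is locally $\Gamma(\sigma)^{\gp}\bs D_{\sigma}$, and $E_{\sigma}$ is a torsor over the latter for the action $b\cdot(q,\Phi)=(\ee(b)q,e^{-b}\Phi)$ of $\sigma_{\CC}$ \cite[Theorem A]{KU}.
A local section $\lambda$ gives a chart $m\mapsto q^m\circ\lambda$ of the log structure.
We call the log structure defined by these charts over the sheaf of continuous complex functions the {\it continuous log structure}.

\begin{prop}\label{log}
If $\Gamma$ is neat and $\Sigma$ is even-type (resp.\ odd-type), then $\tilde p^{\ev}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_{\Sigma}$ (resp.\ $\tilde p^{\od}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\bar{\scrH}_{\Sigma}$) is a strict morphism of continuous log structures.
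\end{prop}
\begin{proof}
Let $\Sigma$ be even-type.
Over the torus define a map from $E_{\sigma}$ to $E'_{\sigma}$ by
$$\Lambda(\ee(b),\Phi)=(\ee(b),\,e^{-b}p^{\ev}(e^b\Phi)).$$
It is well defined because $p^{\ev}$ commutes with $G$.
Near a point of $E_{\sigma}$ belonging to a face $\tau$, write $b=z+\ell(t)$ with $z\in\tau_{\CC}$, as in \eqref{retract}.
Apply Propositions \ref{regular} and \ref{asymptotic} to $\tau$, for which $w=z$.
They show that $\Lambda$ has a limit at that point.
So $\Lambda$ extends to a continuous map $E_{\sigma}\to E'_{\sigma}$ which covers $\tilde p^{\ev}$ and preserves $q$.

Let $\lambda$ and $\lambda'$ be local sections of the two torsors.
The lifts $\lambda'\circ\tilde p^{\ev}$ and $\Lambda\circ\lambda$ differ by a continuous $\sigma_{\CC}$-valued function $a$.
Hence
$$q^m\circ\lambda'\circ\tilde p^{\ev}=e^{2\pi im(a)}\,(q^m\circ\lambda).$$
Thus the pull-back of a chart is a chart, up to continuous units.
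In the odd-type case $w=\bar z$, and the same proof applies after complex conjugation.
\end{proof}

\begin{rem}
Theorem \ref{main2} also covers cones which are neither even-type nor odd-type.
Take the direct sum of an even-type orbit with logarithm $N_1$ and an odd-type orbit with logarithm $N_2$.
Let $\sigma$ be generated by $N_1$ and $N_2$, and let $\Gamma=G_{\ZZ}\cap\exp\sigma_{\RR}$.
Then $\Gamma\bs D_{\sigma}$ maps continuously to $\Gamma\bs\scrH_{\sigma^+}$.
If we subdivide $\sigma$ along $N_1+N_2$, there is no longer an extension for any toroidal fan.
\end{rem}

\section{Special Hodge numbers}
\subsection{Cones which are not Satake-type}
We give $S$ of (N2) its rational structure and its standard polarization.
In both examples $N_1$ and $N_2$ act on the first and second tensor factors, and $\sigma$ is the cone they generate.

\begin{exm}\label{ex1}
Let $p\geq1$.
Let $E$ be a polarized Hodge structure of rank two with types $(p-1,-p-2)$ and $(-p-2,p-1)$.
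Then $S\otimes S\otimes E$ is a nilpotent orbit of weight $-1$.
Its non-zero Hodge numbers are $(h^{p+1},h^p,h^{p-1})=(1,2,1)$ and their conjugates.
Condition (a) fails, since
$$W(N_1)_{-2}=v_0\otimes S\otimes E,\qquad W(\sigma)_{-2}=v_0\otimes v_0\otimes E.$$
The subcone generated by $2N_1+N_2$ and $N_1+2N_2$ satisfies (a) but not (b).
Indeed, for $N=y_1N_1+y_2N_2$ the $(-1)$-eigenspace of $\varepsilon_N$ is $(y_1v_0\otimes v_1+y_2v_1\otimes v_0)\otimes E$.
\end{exm}

\begin{exm}\label{ex2}
The nilpotent orbit $S\otimes\Sym^2S\otimes\RR(2)$ has weight $-1$ and Hodge numbers $(h^1,h^0,h^{-1},h^{-2})=(1,2,2,1)$.
Condition (b) holds because $\Gr_{-1}=0$.
Condition (a) fails because $v_0\otimes v_1^2$ lies in $W(N_1)_{-2}$ and has weight $0$ for $W(\sigma)$.
\end{exm}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $h^p\geq2$ and $h^{p\pm1}\geq1$.
Since $h^p=h^{-p-1}$, we may assume $p\geq0$.
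Take Example \ref{ex1} if $p\geq1$ and Example \ref{ex2} if $p=0$.
Add a constant polarized Hodge structure to obtain the given Hodge numbers.
Rational symplectic spaces of equal dimension are isomorphic, so we get a rational cone $\sigma$ for $D$ which is not Satake-type.
By Theorem \ref{main1} there is no extension for the fan of faces of $\sigma$ and $\Gamma=G_{\ZZ}\cap\exp\sigma_{\RR}$.

Conversely, assume the condition on the Hodge numbers, and let $(\sigma,F)$ generate a nilpotent orbit.
The subspaces $H_{[d]}=\bigoplus_pI^{p,p-d}$ are $\sigma$-stable, and (a) and (b) can be checked on each of them.
Fix $N\in\sigma^{\circ}$.
By the Lefschetz decomposition, the integers $p$ with $I^{p,p-d}\neq0$ form an interval, on which the dimensions are symmetric and unimodal.

If this interval has at most two elements, the elements of $\sigma$ have square zero on $H_{[d]}$.
Then (a) and (b) hold there, as noted after Theorem \ref{main1}.
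Otherwise $\dim I^{p,p-d}\leq h^p\leq1$ at the inner points of the interval, so all the non-zero pieces have dimension one.
Then $N$ is a single Jordan block on $H_{[d]}$.
Any $N'\in\sigma$ commutes with $N$ and lowers $p$ by one, so it is a scalar multiple of $N$ there.
Again (a) and (b) hold.
Thus every cone is Satake-type.
\end{proof}

\subsection{The (1,1,1,1)-case}\label{1111}
Let $h^p=1$ for $-2\leq p\leq1$ and $h^p=0$ otherwise, and let $\Gamma$ have finite index in $G_{\ZZ}$.
By \cite[\S 12.3]{KU}, the non-zero cones carrying nilpotent orbits have rank one and fall into three types.
Type I is even-type, type II is odd-type, and type III has $N^3\neq0$ (see \cite[\S 3]{H1}).
Let $\Xi$ be the fan of all these cones, and let $\Xi_0$ be the subfan obtained by omitting type III.

Let $\Sigma_{\tor}$ define any toroidal compactification of $\Gamma\bs\scrH$.
Every rational nilpotent $M$ with $\phi_M\geq0$ lies in a cone of $\Sigma_{\tor}$.
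Theorems \ref{main1} and \ref{main2} therefore give a commutative diagram of continuous maps:
$$
\xymatrix{
\Gamma\bs D_{\Xi_0}\ar[d]\ar[r]^{\tilde p^{\ev}} & \Gamma\bs\scrH_{\Sigma_{\tor}}\ar[d]^{\zeta}\\
\Gamma\bs D_{\Xi}\ar[r]_{p^{\ev}}&\Gamma\bs\scrH_S
}
$$
The lower map sends a point of type III to the zero-dimensional cusp given by the Lagrangian subspace $N^2H_{\RR}$.
By Theorem \ref{pointwise}(i), the upper map has no limit at any such point.

\begin{thebibliography}{AMRT}
\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, {\it Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.
\bibitem[BB]{BB} W. L. Baily and A. Borel, {\it Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. {\bf 84} (1966), 442--528.
\bibitem[B]{B} N. Bourbaki, {\it General topology, Chapters 1--4}, Springer, 1989.
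\bibitem[CCK]{CCK} J. Carlson, E. Cattani and A. Kaplan, {\it Mixed Hodge structures and compactifications of Siegel's space}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 77--105.
\bibitem[CK1]{CK1} E. Cattani and A. Kaplan, {\it Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. {\bf 67} (1982), 101--115.
\bibitem[CK2]{CK2} E. Cattani and A. Kaplan, {\it Degenerating variations of Hodge structure}, Ast\'erisque {\bf 179--180} (1989), 67--96.
\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, {\it Degeneration of Hodge structures}, Ann. of Math. {\bf 123} (1986), 457--535.
\bibitem[HP]{HP} J. Hattab and E. Palti, {\it On type II$_0$ loci in moduli space}, arXiv:2603.07746.
\bibitem[H1]{H1} T. Hayama, {\it Boundaries of cycle spaces and degenerating Hodge structures}, Asian J. Math. {\bf 18} (2014); arXiv:1203.6770.
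\bibitem[H2]{H2} T. Hayama, {\it Kato-Usui partial compactifications over the toroidal compactifications of Siegel spaces}, arXiv:1301.2870.
\bibitem[K]{K} M. Kashiwara, {\it The asymptotic behavior of a variation of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985), 853--875.
\bibitem[KNU]{KNU} K. Kato, C. Nakayama and S. Usui, {\it Classifying spaces of degenerating mixed Hodge structures, IV: The fundamental diagram}, arXiv:1602.00811.
\bibitem[KU]{KU} K. Kato and S. Usui, {\it Classifying spaces of degenerating polarized Hodge structures}, Annals of Mathematics Studies {\bf 169}, Princeton University Press, 2009.
\bibitem[S]{S} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973), 211--319.
\end{thebibliography}
\end{document}
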